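# A short proof of Patzt's resolution theorem for central stability homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patzt proved that, under a connectivity hypothesis, a module over a stability category has a free resolution with terms generated in bounded ranks if and only if its central stability homology vanishes in the corresponding range. We give a short proof that recovers all of his numerical bounds. It rests on one observation: the braiding makes the central stability complex commute with desuspension. The same observation, together with a retraction, also proves his theorem on polynomial modules.

## 1. Introduction

### Previous work

Central stability homology was studied by Putman and Sam [PS] and developed for general stability categories by Patzt [P]. The main theorem of [P] is Theorem A, whose quantitative form is Theorem 5.7. It says that this homology detects the ranks in which the syzygies of a module are generated.

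The most elementary complete proof I know is Patzt's own. Most of its work goes into computing the homology of free modules:

1. He shows that stability categories are weakly complemented, so all their morphisms are monomorphisms (Proposition 3.11).
2. He splits the semisimplicial set of a monomorphism-preserving functor into fibres (Proposition 4.6).
3. He introduces joins and left and right links, and computes the links (Proposition 4.1 and Lemma 5.8).
4. He identifies the fibres with links (Proposition 5.10).

He then runs two dimension-shifting arguments, one for each implication.

Randal-Williams [RW] later identified complexes of this kind with derived indecomposables over a free $E_2$-algebra. That approach is more conceptual, but it uses cellular $E_k$-algebras and Damiolini's contractibility theorem for arc complexes.

Patzt's Theorem B gives vanishing for polynomial modules under an extra hypothesis, H4. Miller, Patzt and Petersen [MPP, Theorem 3.11] removed H4 and obtained linear ranges. Their method, also presented in [P2, Lecture 8], uses a double induction and a comparison of two spectral sequences.

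### What is new

The contribution is the proof.

- **Steps 1–4 are replaced by one use of the hexagon identity.** It gives $H_j(\Sigma^mV)\cong\Sigma^mH_j(V)$ for every module $V$, and taking $V$ constant handles the free modules. No links, joins, complements or monomorphisms occur. In particular, we never use Patzt's axiom $(G_{l+m}\times1)\cap(1\times G_{m+n})=1\times G_m\times1$.
- **Both implications follow from one isomorphism**, formula (5). This treats partial and infinite resolutions, and linear and nonlinear connectivity ranges, at once.
- **Theorem B follows by a single induction**, without H4 or spectral sequences. The additional idea is that the central stability complex is a retract of its own iterate.

Dimension shifting is standard and is also used in [P]. Part (i) of our lemma is [P, Proposition 4.3], which we reprove. The whole proof of the main theorem is in Section 3. Section 4 is an application.

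## 2. Definitions and statement

Let $\mathcal C=U\mathcal G$ be the stability category of a braided stability groupoid $\mathcal G=(G_n)$. It is a monoidal category, written strictly as in [P], with objects $0,1,2,\dots$, sum $m\oplus n=m+n$, and automorphism groups $G_n$. The object $0$ is initial. Write $\iota_n\colon0\to n$ for the initial map and $1_n$ for the identity of $n$.

We use only the following properties. They come with the definition of $\mathcal G$ and the construction of $U\mathcal G$ as a pre-braided monoidal category [RWW, Proposition 1.8].

**(U1)** The maps $G_s\to G_{s+m}$, $g\mapsto g\oplus1_m$, are injective, and we regard them as inclusions. The set $\mathcal C(m,n)$ is empty for $m>n$. For $m\le n$, the map $g\mapsto g(\iota_{n-m}\oplus1_m)$ identifies $G_n/G_{n-m}$ with $\mathcal C(m,n)$.

**(U2)** The braiding $b_{m,s}\in G_{m+s}$ satisfies
$$
\begin{aligned}
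b_{m,s}(1_m\oplus g)&=(g\oplus1_m)\,b_{m,s}\qquad(g\in G_s),\\
b_{m,s}(1_m\oplus\iota_s)&=\iota_s\oplus1_m,\\
b_{m,s+t}&=(1_s\oplus b_{m,t})(b_{m,s}\oplus1_t).
\end{aligned}
$$

Fix a ring $R$. A *module* is a functor $V$ from $\mathcal C$ to $R$-modules, and $V_n$ is its value in *rank* $n$. Put $M(m)=R\mathcal C(m,-)$. A module is *freely generated in ranks $\le d$* if it is a direct sum of modules $M(m)$ with $m\le d$.

The *desuspension* $\Sigma^pV$ is the left Kan extension of $V$ along $-\oplus p$. Explicitly, $(\Sigma^pV)_n$ is generated by symbols $[f,v]$ with $f\colon l\oplus p\to n$ and $v\in V_l$. The symbols are linear in $v$ and satisfy
$$[f(h\oplus1_p),v]=[f,hv].$$
Morphisms of $\mathcal C$ act by postcomposition on $f$. As for all left Kan extensions, we have $\Sigma^0V=V$ and the identifications
$$
\begin{aligned}
\Sigma^q\Sigma^pV&=\Sigma^{p+q}V,&\qquad [f,[h,v]]&\mapsto[f(h\oplus1_q),v],\\
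\Sigma^mM(0)&=M(m),& [f,\iota_l]&\mapsto f(\iota_l\oplus1_m).
\end{aligned}\tag{1}
$$

A morphism $\delta\colon q\to p$ induces $\delta^*\colon\Sigma^pV\to\Sigma^qV$ by $[f,v]\mapsto[f(1_l\oplus\delta),v]$. The *central stability complex* $C(V)$ is
$$
C_p(V)=\Sigma^pV\quad(p\ge0),\qquad
\partial=\sum_{i=0}^{p-1}(-1)^i\delta_i^*,\qquad
\delta_i=1_i\oplus\iota_1\oplus1_{p-1-i}.
$$
Write $H_j(V)$ for its homology. Patzt starts this complex in degree $-1$, so **our $H_j$ is his $\widetilde H_{j-1}$**.

**Theorem 1.** *Let $0\le N\le\infty$, and let indices range over the integers from $0$ to $N$. Let $d_0\le d_1\le\cdots$ be integers such that*
$$H_{j-i}(M(0))_n=0\quad\text{whenever } i<j \text{ and } n>d_j-d_i.\tag{$*$}$$
*For every module $V$, the following are equivalent.*

*(a) There is an exact sequence $P_N\to\cdots\to P_0\to V\to0$, infinite if $N=\infty$, with each $P_j$ freely generated in ranks $\le d_j$.*

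*(b) $H_j(V)_n=0$ for every index $j$ and every $n>d_j$.*

This contains both forms of Patzt's theorem.

**The quantitative form [P, Theorem 5.7].** Patzt assumes $d_{i+1}-d_i\ge\max(k,a)$ with $k,a\ge0$, together with H3($N$). The latter gives $H_q(M(0))_n=0$ for $q\le N$ and $n>k(q-1)+a$. For $q=j-i\ge1$ we have
$$d_j-d_i\ge q\max(k,a)\ge k(q-1)+a,$$
so $(*)$ holds. His conclusion is exactly (a)$\iff$(b).

**The qualitative form [P, Theorem A].** Here the hypothesis is H3: there are $t_q\ge0$ with $H_q(M(0))_n=0$ for $n>t_q$. The conclusion is that, for $N=\infty$, (a) holds for some sequence of bounds if and only if (b) does. Given bounds for either condition, enlarge them recursively so that $d_j\ge d_i+t_{j-i}$ for all $i<j$. Then Theorem 1 applies.

## 3. Proof of Theorem 1

**Lemma.** *There are isomorphisms, natural in $V$:*

*(i) $(\Sigma^pV)_n\cong RG_n\otimes_{RG_{n-p}}V_{n-p}$, read as $0$ if $n<p$. In particular, $\Sigma^p$ is exact and preserves direct sums.*

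*(ii) $C(\Sigma^mV)\cong\Sigma^mC(V)$.*

*Proof.* (i) For $l+p\le n$, consider
$$G_n\times_{G_{n-p}}\mathcal C(l,n-p)\longrightarrow\mathcal C(l\oplus p,n),\qquad(g,h)\mapsto g(h\oplus1_p).$$
By (U1), this is the usual bijection $G_n\times_{G_{n-p}}(G_{n-p}/G_{n-p-l})\cong G_n/G_{n-p-l}$. Hence $[g(h\oplus1_p),v]\mapsto g\otimes hv$ is well defined, and it is inverse to $g\otimes v\mapsto[g,v]$. Induction from a subgroup is exact and preserves direct sums.

(ii) By (1), both complexes have $\Sigma^{m+p}V$ in degree $p$. The faces are $(1_m\oplus\delta_i)^*$ in the first complex and $(\delta_i\oplus1_m)^*$ in the second. So the isomorphisms $b_{m,p}^*$ identify the complexes, provided that
$$b_{m,p}(1_m\oplus\delta)=(\delta\oplus1_m)\,b_{m,p-1}\qquad\text{for all }\delta\colon p-1\to p.\tag{2}$$
For $\delta=\delta_0$, both sides equal $\iota_1\oplus b_{m,p-1}$, by the last two identities of (U2) with $s=1$. Every other $\delta$ is $g\delta_0$ for some $g\in G_p$, so the first identity of (U2) gives (2) in general. ∎

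Combining the two parts gives
$$H_j(\Sigma^mV)_n\cong RG_n\otimes_{RG_{n-m}}H_j(V)_{n-m}.\tag{3}$$

*Proof of Theorem 1.* On $C_1(V)$ we have $\partial[f,v]=f(1_l\oplus\iota_1)v$. By transitivity of $G_n$, every morphism $l\to n$ with $l<n$ has the form $f(1_l\oplus\iota_1)$. So $H_0(V)_n$ is the quotient of $V_n$ by all images from lower ranks.

It follows that $H_0(V)$ vanishes in ranks $>d_0$ if and only if $V$ is generated by its elements of rank $\le d_0$. By Yoneda's lemma, this holds if and only if there is an exact sequence
$$0\to K\to P\to V\to0,\qquad P\text{ freely generated in ranks}\le d_0.\tag{4}$$
This proves the case $N=0$.

Now let $N\ge1$ and take any sequence (4). The module $P$ is a sum of modules $\Sigma^mM(0)$ with $m\le d_0$. By (3) and $(*)$, we have $H_j(P)_n=0$ for $1\le j\le N$ and $n>d_j$. The same holds for $j=0$, by the case already proved. Since $C$ is exact and $d_{j-1}\le d_j$, the long exact sequence of (4) gives
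$$H_j(V)_n\cong H_{j-1}(K)_n\qquad(1\le j\le N,\ n>d_j).\tag{5}$$
Thus *$V$ satisfies (b) for $(d_0,d_1,\dots)$ if and only if $K$ satisfies (b) for $(d_1,d_2,\dots)$.* The shortened sequence again satisfies $(*)$.

If (b) holds, choose a sequence (4), repeat with $K$ in place of $V$, and splice the resulting sequences. This gives (a), also when $N=\infty$.

If (a) holds, it suffices to prove (b) for finite $N$. Take $P=P_0$. Then $K$ satisfies (a) for $(d_1,\dots,d_N)$, so it satisfies (b) by induction on $N$. Hence $V$ satisfies (b). ∎

## 4. Application: polynomial modules

Fix $d\ge-1$. A module $V$ has *degree $\le-1$* if $V_n=0$ for $n>d$. For $r\ge0$, it has *degree $\le r$* if the map $V\to V(1\oplus-)$ induced by $\iota_1$ has kernel of degree $\le-1$ and cokernel of degree $\le r-1$. This is Patzt's "polynomial degree $\le r$ in ranks $>d$", with $-1$ in place of his $-\infty$.

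**Theorem 2.** *Let $(e_j)_{j\ge0}$ be integers with $e_0=0$, $e_1\ge1$ and $e_{i+j}\ge e_i+e_j$. Suppose that $H_j(M(0))_n=0$ for $n>e_j$. If $V$ has degree $\le r$, then*
$$H_j(V)_n=0\qquad\text{for } n>e_j+d+r+1.$$

Under H3, such a sequence $(e_j)$ can be chosen recursively. This gives [P, Theorem B] without H4.

Under the linear hypothesis H3($\infty$), we may take $e_j=cj$ for any $c\ge\max(k,a,1)$. Then $\widetilde H_i(V)_n=0$ for $n>d+r+(i+1)c+1$. This implies [P, Corollary 7.9], whose range is
$$n>\ell^{i+1}(d+r)+(\ell^i+\dots+1)c+1,$$
where $r\ge1$, and $\ell\ge1$ and $c\ge\max(k,a,1)$ are the constants of H4. We do not claim to improve the ranges of [MPP], from which the comparison map $\alpha$ below is taken.

*Proof.* We use twice the fact that a finitely filtered complex has no homology in a given degree if none of its graded pieces does.

**Step 1: We may shift on the right.** Reverse the order of $\oplus$ and replace $b_{m,s}$ by $b_{m,s}^{-1}$. Then (U1) still holds, by conjugation with $b_{m,s}$. So does (U2), by rearranging its first two identities and inverting the third.

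The differentials of $C(M(0))$ change only by signs, and condition (a) does not involve $\oplus$. The bounds $d_j=e_j+d+r+1$ satisfy $(*)$. By Theorem 1, the desired conclusion is therefore the same for the two products. We may thus assume that degree is defined using
$$\eta_V\colon V\to SV:=V(-\oplus1).$$

We induct on $r$. The case $r=-1$ follows from part (i) of the lemma, since $e_j\ge j$. Let $r\ge0$.

**Step 2: Iterated shifts.** Call a map of modules *good* if, for all $q\ge0$ and in all ranks $>e_q+d+r$, it is surjective on $H_q$ and injective on $H_{q-1}$. Composites of good maps are good.

If $W$ has degree $\le r$, then $\eta_W$ is good. Indeed, in those ranks $H_{q-1}(\ker\eta_W)$ vanishes by part (i) of the lemma, and $H_q(\operatorname{coker}\eta_W)$ vanishes by induction. Now factor $\eta_W$ through its image and use the two long exact sequences.

By (U2), the maps $\eta_{SW}$ and $S\eta_W$ differ by the automorphism $W(-\oplus b_{1,1})$ of $S^2W$. So $S$ commutes with $\ker\eta$ and $\operatorname{coker}\eta$, and hence does not increase degree. Consequently, each composite
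$$\eta_p\colon V\to SV\to\dots\to S^pV$$
is good. In rank $l$, this composite is induced by $1_l\oplus\iota_p$.

**Step 3: A comparison map.** Put $E=C(M(0))$, so $E_p=M(p)$. With tensor products taken over $R$ in each rank, define
$$\alpha\colon C(V)\to E\otimes V,\qquad\alpha_p[f,v]=f(\iota_l\oplus1_p)\otimes f(1_l\oplus\iota_p)v.$$
It commutes with the faces because $\delta_i\iota_{p-1}=\iota_p$. Moreover, $\alpha_p$ is $\Sigma^p\eta_p$ followed by
$$\Sigma^pS^pV\to M(p)\otimes V,\qquad[f,w]\mapsto f(\iota_l\oplus1_p)\otimes fw.$$
This last map is an isomorphism. In rank $n\ge p$ it is the standard isomorphism $g\otimes w\mapsto gG_{n-p}\otimes gw$, and in lower ranks both sides vanish.

For a complex $Z$ of modules, let $D(Z)$ be the total complex with terms $C_q(Z_p)$ and differential $\partial_Z+(-1)^p\partial_C$. Fix $j$, and work in a rank $n>e_j+d+r+1$. We show that both maps in
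$$H_j(V)\longrightarrow H_j\big(D(C(V))\big)\xrightarrow{\ \alpha_*\ }H_j\big(D(E\otimes V)\big)$$
are injective and that the last group is zero. Here the last two terms are ordinary homology groups of complexes, and the first map comes from the inclusion of the column $p=0$.

*The first map is split injective.* Under the identification $\Sigma^q\Sigma^pV=\Sigma^{p+q}V$, the inner faces become faces $0,\dots,p-1$ and the outer faces become faces $p,\dots,p+q-1$. These identifications therefore sum to a chain map $D(C(V))\to C(V)$. It is the identity on the column $p=0$.

*The second map is injective.* The map $\alpha_0$ is an isomorphism. For $1\le p\le j+1$, we have $e_j\ge e_{j+1-p}+p-1$, and so
$$n-p>e_{j+1-p}+d+r.$$
By (3) and Step 2, $\alpha_p$ is surjective on $H_{j+1-p}$ and injective on $H_{j-p}$ in rank $n$. Filter the mapping cone of $D(\alpha)$ by $p$. No graded piece has homology in degree $j+1$, so neither does the cone. This gives injectivity.

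*The last group is zero.* Let $p+q=j$ with $p,q\ge0$. Since $n>e_j$, we have $n-q>e_p$. So in rank $n-q$, the complex $E$ is a nonnegatively graded complex of free $R$-modules that is exact in degrees $\le p$. It is therefore split exact in those degrees, and it stays exact there after tensoring with $V_{n-q}$. By part (i) of the lemma, the row $\Sigma^q(E\otimes V)$ is exact in degree $p$ and rank $n$. Filtering $D(E\otimes V)$ by $q$ gives the claim.

Hence $H_j(V)_n=0$. ∎
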